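# A KP-mKP hierarchy with N derivations and the complete dispersive Whitham hierarchy of genus zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geng, Hu and Wu proved that their KP-mKP hierarchy with two derivations is generically equivalent to the part of the dispersive Whitham hierarchy attached to infinity and one movable point. We extend this to any number of marked points and to all flows. We construct a KP-mKP hierarchy with $N$ derivations, together with its Bäcklund transformations and bilinear equations. We complete the dispersive Whitham hierarchy by Lax equations for the logarithmic flows. For formal series in the dispersion parameter, the two hierarchies are equivalent to each other and to one Hirota equation for one tau function. When the logarithmic flows are included, the genericity condition holds automatically.

## 1. Introduction

In genus zero, Krichever's universal Whitham hierarchy [13] is attached to a sphere with marked points $\infty,q_2,\dots,q_N$. Each point carries flows $t_{\nu,k}$ with $k\ge1$, and each movable point also carries a logarithmic flow $t_{\nu,0}$. Szablikowski and Błaszak [16] proposed a dispersive version in terms of pseudo-differential operators.

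The case of one movable point is now well understood. Its Hamiltonian structures and its bilinear equation were found in [18] and [14]. Geng, Hu and Wu [9] introduced a KP-mKP hierarchy with two derivations and obtained its tau functions and Hirota equations. They proved it equivalent to the flows $t_{1,k},t_{2,k}$ with $k\ge1$, provided a certain function $\rho$ does not vanish. They left the general case open, and the later papers [8, 10] also concern two points.

Here we treat every $N\ge2$ and all flows. We start from $N$ dressing operators, each in its own derivation,
$$\Phi_\nu=e^{\beta_\nu}\Big(1+\sum_{i\ge1}a_{\nu,i}D_\nu^{-i}\Big),\qquad \beta_1=0 .$$
We impose Lax-type flows on them, together with one second-order constraint for each pair of indices. The resulting *$N$-point KP-mKP hierarchy* is compatible (Theorem 3.2), has Bäcklund transformations (Proposition 4.1), and is equivalent to bilinear equations (Theorem 4.2). For $N=2$ it is the hierarchy of [9].

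On the Whitham side we work with formal series in a dispersion parameter $\hbar$. We construct commuting flows
$$\hbar\frac{\partial L_\mu}{\partial t_{\nu,k}}=[\Omega_{\nu,k},L_\mu],$$
where $\Omega_{\nu,k}$ is the singular part of $L_\nu^k$ for $k\ge1$, and $\Omega_{\nu,0}$ is the singular part of $\log L_\nu$ (Theorem 5.1 and Proposition 5.3). In [16] the rules for re-expanding operators from one point to another were deferred, and the logarithmic flows were omitted from the pseudo-differential formulation.

Our main result (Theorems 6.2 and 7.2) is that the following objects determine one another, up to explicit constants of integration:

1. solutions of this complete dispersive Whitham hierarchy;
2. quasi-classical solutions of the $N$-point KP-mKP hierarchy on which the shifts $t_{\nu,0}\mapsto t_{\nu,0}-\hbar$ act by Bäcklund transformations;
3. solutions $\tau=\exp(F/\hbar^2)$ of the Hirota equation (7.5), which is the $\hbar$-dependent $N$-component KP hierarchy.

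No genericity is assumed in 2 or 3. If the logarithmic flows are dropped, the equivalence of 1 and 2 holds exactly when $N-1$ functions $\rho_\nu$ are invertible. This condition also forces the marked points to be distinct.

The closest work for general $N$ starts from the multi-component KP hierarchy [6, 11]. Takasaki and Takebe [17] derived from it differential Fay identities and scalar linear problems, and obtained the Whitham hierarchy in the dispersionless limit; see also [2]. Formulations with shift operators appear in [15, 16] and, for three components, in [5]. Carlet, van de Leur and Shadrin [4] recently obtained Lax forms for the reductions associated with Hurwitz spaces. Our equivalence concerns the unreduced hierarchy in its single-derivation form, and it goes in both directions.

Several of our tools are classical. Sections 3 and 4 are a scalar form of Sato's theory, and the constraints are the Laplace equations of conjugate nets [7]. The passage from scalar to multi-component KP through eigenfunctions was studied in [1]. Replacing a lattice shift by a first-order operator is familiar from the Toda hierarchy [3, 16], and logarithms of symbols appear in [12].

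Section 2 fixes the operator calculus. Sections 3 and 4 deal with the $N$-point KP-mKP hierarchy, and Section 5 with the complete dispersive Whitham hierarchy. Their equivalence is proved in Section 6, and the tau function is constructed in Section 7. Section 8 contains closing remarks.

## 2. Pseudo-differential operators with several derivations or several poles

Fix $N\ge2$. Greek indices run over $1,\dots,N$ unless restricted.

Let $\mathcal B$ be a commutative $\mathbb C$-algebra with commuting derivations $D_{\nu,k}$, $k\ge1$. Put $D_\nu=D_{\nu,1}$, and let $\mathcal D$ be the ring of differential operators generated by $\mathcal B$ and all $D_{\nu,k}$. Introduce formal exponentials $e_\nu$ with $D_{\mu,k}e_\nu=\delta_{\mu\nu}z^ke_\nu$. The basic example is
$$\mathcal B=\mathbb C[[\mathbf t]],\qquad D_{\nu,k}=\partial/\partial t_{\nu,k},\qquad e_\nu=e^{\xi(\mathbf t_\nu;z)},\qquad \xi(\mathbf t_\nu;z)=\sum_{k\ge1}t_{\nu,k}z^k .$$
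A pseudo-differential operator in $D_\nu$ acts on $e_\nu$ by $D_\nu^ie_\nu=z^ie_\nu$. For a differential operator $B$, we write $B\langle\Phi\rangle$ for the result of applying $B$ to the coefficients of $\Phi$. Set
$$\mathcal M=\bigoplus_\nu\mathcal B((z^{-1}))e_\nu,\qquad \mathcal M_0=\bigoplus_\nu\mathcal B[[z^{-1}]]e_\nu .$$
Let $\mathcal M^{(\kappa)}\subset\mathcal M_0$ consist of the vectors whose $\kappa$-th component has no $z^0$ term, and put $\mathcal M_-=\mathcal M^{(1)}$.

We also need operators in one derivation with several poles. Let $\mathcal A$ be a commutative $\mathbb C$-algebra with a derivation $\partial_x$, and let $\mathcal O=\mathcal A[[\hbar]]$. A bar denotes reduction modulo $\hbar$. Given $q_2,\dots,q_N\in\mathcal O$ with invertible differences, define
$$\begin{aligned}
R_1&=\mathcal A((p^{-1}))[[\hbar]], & R_1^-&=p^{-1}\mathcal A[[p^{-1}]][[\hbar]],\\
R_\nu&=\mathcal A((p-\bar q_\nu))[[\hbar]], & R_\nu^-&=\mathcal A[[p-\bar q_\nu]][[\hbar]]\qquad(\nu\ge2),
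\end{aligned}$$
$$R=\mathcal A\big[p,(p-\bar q_2)^{-1},\dots,(p-\bar q_N)^{-1}\big][[\hbar]] .$$
Their elements are symbols of operators with $p=\hbar\partial_x$, multiplied by
$$XX'=\sum_{j\ge0}\frac{\hbar^j}{j!}\,\partial_p^jX\cdot\partial_x^jX'. \tag{2.1}$$
A dot denotes the commutative product of symbols, and $X^{\cdot n}$ the commutative power. The expression $(p-q)^i$ always means a commutative power.

All these spaces are associative algebras. Commutators are divisible by $\hbar$, and an element is invertible if its reduction is. In particular $Y_\nu=p-q_\nu$ is invertible in $R$. Laurent expansion commutes with $\partial_p$ and $\partial_x$, so it embeds $R$ diagonally as a subalgebra of $\hat R=\bigoplus_\nu R_\nu$. Put $\hat R^-=\bigoplus_\nu R_\nu^-$. A $\mathbb C[[\hbar]]$-linear derivation of $\mathcal O$ commuting with $\partial_x$ acts on symbols at fixed $p$ and preserves all these subalgebras.

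**Lemma 2.1.** *Let $\nu\ge2$.*

*(i) $\hat R=R\oplus\hat R^-$.*

*(ii) $R_\nu^-=\mathcal O\oplus R_\nu^-Y_\nu$.*

*(iii) Let $K\in R_\nu^-$, and suppose $\bar K$ is $p-\bar q_\nu$ times an invertible power series. Then $K=U(p-a)$ for a unique invertible $U\in R_\nu^-$ and a unique $a\in\mathcal O$ with $\bar a=\bar q_\nu$.*

*Proof.* Modulo $\hbar$, (i) is the partial fraction decomposition, and (ii) and (iii) are evident. Statements (i) and (ii) lift order by order. In (iii), the correction at each order satisfies $\delta U\cdot(p-\bar q_\nu)-\bar U\cdot\delta a=X$ for a known power series $X$. This equation has exactly one solution. ∎

## 3. Lax equations via operators with N derivations

Consider the operators
$$\Phi_\nu=e^{\beta_\nu}\Big(1+\sum_{i\ge1}a_{\nu,i}D_\nu^{-i}\Big),\qquad P_\nu=\Phi_\nu D_\nu\Phi_\nu^{-1},\qquad\beta_1=0. \tag{3.1}$$
Here $e^{\beta_\nu}$ is an invertible element of $\mathcal B$, and derivatives of $\beta_\nu$ mean its logarithmic derivatives. Put
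$$B_{1,k}=(P_1^k)_{\ge0},\qquad B_{\nu,k}=(P_\nu^k)_{\ge1},\qquad \rho_\nu=D_\nu(a_{1,1})\qquad(\nu\ge2),$$
$$H_{\mu\nu}=D_\mu D_\nu-D_\mu(\beta_\nu)D_\nu-D_\nu(\beta_\mu)D_\mu-\delta_{\mu1}\rho_\nu\qquad(\mu<\nu).$$
The Baker–Akhiezer vector is $w=(w_1,\dots,w_N)\in\mathcal M$, where $w_\nu=\Phi_\nu e_\nu$.

**Definition 3.1.** The *$N$-point KP-mKP hierarchy* consists of the flows
$$D_{\nu,k}(\Phi_\nu)=(B_{\nu,k}-P_\nu^k)\Phi_\nu,\qquad D_{\nu,k}(\Phi_\mu)=B_{\nu,k}\langle\Phi_\mu\rangle\quad(\mu\ne\nu) \tag{3.2}$$
and the constraints
$$H_{\mu\nu}w=0\qquad(\mu<\nu). \tag{3.3}$$

The flows (3.2) are equivalent to $D_{\nu,k}w=B_{\nu,k}w$. For $N=2$, the two components of (3.3) read
$$H_{12}=(D_1-D_1(\beta_2))\Phi_1D_2\Phi_1^{-1},\qquad H_{12}=D_2\Phi_2D_1\Phi_2^{-1}.$$
By [9, Lemma 3.5], this is the constraint of the KP-mKP hierarchy.

**Theorem 3.2.** *The hierarchy is compatible. More precisely, let operators (3.1) have coefficients in $\mathbb C[[t_{1,1},\dots,t_{N,1}]]$ and satisfy (3.3). Then they extend uniquely to a solution over $\mathbb C[[\mathbf t]]$.*

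The proof rests on a criterion that holds over any $\mathcal B$.

**Lemma 3.3.** *The vector $w$ solves the hierarchy if and only if $\mathcal Dw\cap\mathcal M_-=0$. In that case $\mathcal W=\mathcal Dw$ has the basis $w$, $D_\nu^jw$ $(j\ge1)$, and*
$$\mathcal M=\mathcal W\oplus\mathcal M_-,\qquad \mathcal W\cap\mathcal M_0=\mathcal Bw. \tag{3.4}$$

*Proof.* Modulo $\mathcal M_-$ we have $w\equiv e_1$. Also $D_\nu^jw$ is congruent to $e^{\beta_\nu}z^je_\nu$ plus lower terms in the same component. Hence these vectors are a basis of a complement $\mathcal W_0$ to $\mathcal M_-$.

For any operators (3.1),
$$(D_{\nu,k}-B_{\nu,k})w\in\mathcal M_-,\qquad H_{\mu\nu}w\in\mathcal M_-. \tag{3.5}$$
The first inclusion follows from $P_\nu^kw_\nu=z^kw_\nu$ and from the absence of a zeroth-order term in $B_{\nu,k}$ for $\nu\ge2$. For the second, the term $ze^{\beta_\nu}e_\nu$ of $D_\nu w_\nu$ is killed by $D_\mu-D_\mu(\beta_\nu)$, and the same holds with $\mu,\nu$ exchanged. When $\mu=1$, the remaining $z^0$ term of the first component is cancelled by $\rho_\nu$. So $\mathcal Dw\cap\mathcal M_-=0$ implies all the equations.

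Conversely, assume the equations. The constraints lower the order of any mixed derivative of $w$. By induction, $\mathcal W_0=\mathcal B[D_1,\dots,D_N]w$. The flows show that this space is stable under every $D_{\nu,k}$, so $\mathcal Dw=\mathcal W_0$. The last equality in (3.4) follows from $\mathcal M_0=\mathcal Bw\oplus\mathcal M_-$. ∎

*Proof of Theorem 3.2.* Let $V=\mathbb C((z^{-1}))^N$, and let $V_-\subset V$ be the value of $\mathcal M_-$ at $\mathbf t=0$. Expanding the exponentials embeds $\mathcal M$ in $V[[\mathbf t]]$.

Let $w^0$ be the given vector, and let $W\subset V$ be spanned by the values of $w^0$ and $D_\nu^jw^0$ at the origin. Then $V=W\oplus V_-$. By (3.3), all Taylor coefficients of $w^0$ lie in $W$.

Since $e^{\xi}\equiv1$ modulo the times, solving order by order gives $V[[\mathbf t]]=W[[\mathbf t]]\oplus\mathcal M_-$. Hence there is a unique $w\in W[[\mathbf t]]\cap(e_1+\mathcal M_-)$. The same uniqueness in the variables $t_{\nu,1}$ alone shows that $w$ restricts to $w^0$. In particular its leading coefficients are invertible. Since $\mathcal Dw\subset W[[\mathbf t]]$, Lemma 3.3 shows that $w$ is a solution.

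By the same lemma, any solution extending $w^0$ has all its Taylor coefficients in $W$. It therefore equals $w$. ∎

**Example 3.4.** For distinct $\lambda,\mu,\nu\ge2$, the leading term of $H_{\mu\nu}w_\lambda=0$ is the Darboux system
$$D_\mu D_\nu(e^{\beta_\lambda})=D_\mu(\beta_\nu)\,D_\nu(e^{\beta_\lambda})+D_\nu(\beta_\mu)\,D_\mu(e^{\beta_\lambda}).$$
Constraints involving three indices have no counterpart when $N=2$.

## 4. Bäcklund transformations and bilinear equations

Let $Z_\nu$, $\nu\ge2$, multiply the first component of a vector by $z^{-1}$ and the $\nu$-th by $z$.

**Proposition 4.1.** *Let $w$ be a solution.*

*(i) For each $\kappa$, the vector $e^{-\beta_\kappa}w$ is a solution after the indices $1$ and $\kappa$ are exchanged. Together with relabellings of $2,\dots,N$, this gives an action of the symmetric group $S_N$.*

*(ii) Let $\nu\ge2$. Suppose that $D_1(a_{\nu,1})$ and all $D_1(\beta_\mu-\beta_\nu)$ with $\mu\ne1,\nu$ are invertible. Then $Z_\nu(D_1-D_1(\beta_\nu))w$ is a solution.*

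*Proof.* Since $e^{\beta_\kappa}$ is invertible, (3.4) gives $\mathcal W\cap\mathcal M^{(\kappa)}=0$ for every $\kappa$. With Lemma 3.3 this proves (i); the action permutes the indices and then normalizes the first component.

In (ii), the hypotheses make the new leading coefficients invertible. All derivatives of the new vector lie in $Z_\nu\mathcal W$. Since $Z_\nu^{-1}\mathcal M_-=\mathcal M^{(\nu)}$, the space $Z_\nu\mathcal W$ meets $\mathcal M_-$ trivially. ∎

For $f\in\mathcal M$ and $g\in\bigoplus_\nu\mathcal B((z^{-1}))e_\nu^{-1}$, put $\langle f,g\rangle=\sum_\nu\operatorname{Res}_zf_\nu g_\nu$. We say that $g$ has *type $1$* if
$$g_1e_1=1+O(z^{-1}),\qquad g_\nu e_\nu=O(z^{-2})\quad(\nu\ge2).$$
It has *type $\kappa\ge2$* if
$$g_1e_1=z^{-1}+O(z^{-2}),\qquad g_\kappa e_\kappa=-e^{-\beta_\kappa}z^{-1}+O(z^{-2}),\qquad g_\nu e_\nu=O(z^{-2})\quad(\nu\ne1,\kappa).$$
Consider the bilinear equations
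$$\sum_\nu\operatorname{Res}_z\,w_\nu(\mathbf t;z)\,w^{(\kappa)}_\nu(\mathbf t';z)=0, \tag{4.1}$$
with $w^{(\kappa)}$ of type $\kappa$. They are read through Taylor expansion in $\mathbf t-\mathbf t'$, that is, as $\langle\mathcal Dw,w^{(\kappa)}\rangle=0$.

**Theorem 4.2.** *A solution $w$ satisfies (4.1) for every $\kappa$, with suitable $w^{(\kappa)}$. Conversely, each of the following implies that $w$ is a solution:*

*(a) equation (4.1) holds for $\kappa=2,\dots,N$;*

*(b) equation (4.1) holds for $\kappa=1$, and the coefficient of $z^{-2}$ in $w^{(1)}_\nu e_\nu$ is invertible for all $\nu\ge2$.*

*Proof.* A $\mathcal B$-linear functional $\ell$ on $\mathcal M$ that vanishes on $z^{-2}\mathcal M_0$ equals $\langle\,\cdot\,,g\rangle$, where $g_\nu e_\nu=\sum_j\ell(z^je_\nu)z^{-j-1}$. Using (3.4), let $\ell$ vanish on $\mathcal W$. On $\mathcal M_-$, let it be the coefficient of $z^{-1}e_1$ if $\kappa=1$, and $-e^{-\beta_\kappa}$ times the coefficient of $e_\kappa$ if $\kappa\ge2$. Then $g$ has type $\kappa$. For $\kappa\ge2$ one uses here that $\ell(w)=0$ gives $\ell(e_1)=1$.

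For the converse we prove the following statement:

$(*)$ under (a) or (b), if $f\in\mathcal M_-$ and $\mathcal Df$ is orthogonal to the given vectors $w^{(\kappa)}$, then $f=0$.

By the Leibniz rule, $f$ is orthogonal to all derivatives of these vectors. In case (a), only the $\kappa$-th component contributes to $\langle f,D_\kappa^jw^{(\kappa)}\rangle$. That component of $D_\kappa^jw^{(\kappa)}$ starts with an invertible multiple of $z^{j-1}$. Taking $j=0,1,\dots$ gives $f_\kappa=0$. Pairing with $D_1^jw^{(2)}$ then gives $f_1=0$. In case (b), use in the same way $D_\nu^jw^{(1)}$ with $\nu\ge2$, $j\ge1$, and then $D_1^jw^{(1)}$ with $j\ge0$.

Applying $(*)$ to $f\in\mathcal Dw\cap\mathcal M_-$ and using Lemma 3.3 completes the proof. ∎

For $N=2$ these are the two bilinear equations of [9, Theorems 5.2 and 5.6].

## 5. The dispersive Whitham hierarchy and its logarithmic flows

Consider the Lax operators
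$$L_1=p+\sum_{i\ge1}u_{1,i}p^{-i},\qquad L_\nu=K_\nu^{-1},\quad K_\nu=U_\nu Y_\nu,\quad U_\nu=\sum_{i\ge0}u_{\nu,i}(p-q_\nu)^i\quad(\nu\ge2), \tag{5.1}$$
with $u_{\nu,0}$ and $q_\mu-q_\nu$ invertible. Thus $L_\nu\in R_\nu$ has a simple pole with invertible residue, as in [16]. In this section $\mathcal A$ is the algebra of differential polynomials in the fields $u_{\nu,i},q_\nu$, with $u_{\nu,0}$ and $q_\mu-q_\nu$ inverted.

For $A=(\nu,k)$ with $k\ge1$, let $\Lambda_A\in\hat R$ have $\nu$-th component $L_\nu^k$ and all other components zero. By Lemma 2.1,
$$\Lambda_A=\Omega_A+\Gamma_A,\qquad \Omega_A\in R,\quad\Gamma_A\in\hat R^-.$$
So $\Omega_{1,k}$ is the polynomial part of $L_1^k$, and $\Omega_{\nu,k}$ is the principal part of $L_\nu^k$. We impose
$$\hbar\,\partial_AL_\mu=[\Omega_A,L_\mu], \tag{5.2}$$
$$T_\nu(L_\mu)=Y_\nu L_\mu Y_\nu^{-1}\qquad(\nu\ge2). \tag{5.3}$$
Up to the signs of the times, (5.2) is the hierarchy proposed in [16]. Note that $\partial_{1,1}=\partial_x$.

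**Theorem 5.1.** *Equations (5.2) define derivations $\partial_A$ of $\mathcal O$, and equations (5.3) define automorphisms $T_\nu$ congruent to the identity modulo $\hbar$. They commute with $\partial_x$ and with one another. Hence the derivations*
$$\partial_{\nu,0}=-\hbar^{-1}\log T_\nu$$
*commute with one another and with all $\partial_A$.*

Let us first check the definitions. Since $\Lambda_A$ commutes with $L_\mu$, equation (5.2) is equivalent to
$$\hbar\partial_AL_1=-[\Gamma_A,L_1]\in\hbar R_1^-,\qquad \hbar\partial_AK_\mu=-[\Gamma_A,K_\mu]\in\hbar R_\mu^-\quad(\mu\ge2).$$
The map from variations of $(q_\mu,u_{\mu,0},u_{\mu,1},\dots)$ to variations of $K_\mu$ is triangular modulo $\hbar$, with invertible diagonal. It is therefore a bijection onto $R_\mu^-$, and $\partial_A$ is well defined.

Next, $Y_\nu L_1Y_\nu^{-1}\in p+R_1^-$ and $Y_\nu K_\nu Y_\nu^{-1}=Y_\nu U_\nu$. For $\mu\ne1,\nu$, the operator $Y_\nu$ is invertible in $R_\mu^-$. By Lemma 2.1(iii), the conjugated operators again have the form (5.1), with new fields congruent to the old ones modulo $\hbar$. Substituting the new fields for the old defines $T_\nu$.

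**Lemma 5.2.** *The following identities hold in $R$:*
$$\hbar\partial_A\Omega_{A'}-\hbar\partial_{A'}\Omega_A=[\Omega_A,\Omega_{A'}], \tag{5.4}$$
$$\hbar\partial_AY_\nu=T_\nu(\Omega_A)Y_\nu-Y_\nu\Omega_A, \tag{5.5}$$
$$T_\mu(Y_\nu)Y_\mu=T_\nu(Y_\mu)Y_\nu. \tag{5.6}$$

*Proof.* Substitute $\Omega=\Lambda-\Gamma$ and $\hbar\partial_A\Lambda_{A'}=-[\Gamma_A,\Lambda_{A'}]$ into (5.4). The difference of the two sides becomes
$$\hbar\partial_{A'}\Gamma_A-\hbar\partial_A\Gamma_{A'}-[\Gamma_A,\Gamma_{A'}].$$
It lies in $R\cap\hat R^-=0$.

Let $C\in R$ be the difference of the two sides of (5.5). Since $T_\nu(\Lambda_A)Y_\nu=Y_\nu\Lambda_A$,
$$C=\hbar\partial_AY_\nu-Y_\nu\Gamma_A+T_\nu(\Gamma_A)Y_\nu .$$
So $C$ has no pole at any marked point, and $C\in\mathcal O$. The equation for $K_\nu=U_\nu Y_\nu$ gives, in $R_\nu$,
$$\hbar\partial_AY_\nu-Y_\nu\Gamma_A=-U_\nu^{-1}(\hbar\partial_AU_\nu+\Gamma_AU_\nu)Y_\nu .$$
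Hence $C\in R_\nu^-Y_\nu$, and $C=0$ by Lemma 2.1(ii).

For (5.6) let $\mu\ne\nu$. From $T_\mu(U_\nu)T_\mu(Y_\nu)Y_\mu=Y_\mu U_\nu Y_\nu$ we see that the left side lies in $R_\nu^-Y_\nu$, and so does the right side. By symmetry both lie in $R_\mu^-Y_\mu$. Their difference has degree at most one in $p$. Its lowest coefficient in $\hbar$ vanishes at both $\bar q_\mu$ and $\bar q_\nu$, so the difference is zero. ∎

*Proof of Theorem 5.1.* It suffices to check commutativity on the $L_\lambda$, since they determine the fields. Identity (5.4) gives $[\partial_A,\partial_{A'}]L_\lambda=0$. Identity (5.5) gives
$$\hbar\partial_A(Y_\nu L_\lambda Y_\nu^{-1})=[T_\nu\Omega_A,T_\nu L_\lambda]=T_\nu(\hbar\partial_AL_\lambda).$$
Identity (5.6) gives $T_\mu T_\nu L_\lambda=T_\nu T_\mu L_\lambda$. ∎

We now put the flows $\partial_{\nu,0}$ into Lax form. Fix $\nu\ge2$ and omit it from $T,K,U,Y,q$. For integers $n\ge0$ set
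$$E_n=T^{n-1}(Y)\cdots T(Y)\,Y,\qquad V_n=U\,T(U)\cdots T^{n-1}(U).$$
Using $T(K)=YU$, induction on $n$ gives
$$K^n=V_nE_n,\qquad T^n(L_\mu)E_n=E_nL_\mu. \tag{5.7}$$
Write
$$E_n=(p-q)^n\cdot\mathfrak e(n),\qquad V_n=U^{\cdot n}\cdot\mathfrak v(n),\qquad K^n=U^{\cdot n}\cdot(p-q)^n\cdot\mathfrak k(n).$$

At each order in $\hbar$, the symbols $\mathfrak e(n)\in R$, $\mathfrak v(n)\in R_\nu^-$ and $\mathfrak k(n)\in R_\nu$ are polynomial in $n$. To see this, use the recursions $E_{n+1}=T(E_n)Y$, $V_{n+1}=UT(V_n)$ and $K^{n+1}=K^nK$. Each takes the form
$$\mathfrak x(n+1)-\mathfrak x(n)=\hbar\,\mathcal Q_n(\mathfrak x(n)),\qquad\mathfrak x(0)=1,$$
where $\mathcal Q_n$ is linear and is polynomial in $n$ at each order. Summation in $n$ preserves polynomials.

We may therefore define
$$\log L_\nu=-\frac{d}{dn}K^n\Big|_{n=0}=-\log(p-q)-\log U-\mathfrak k'(0).$$
The term $\log U$ has no singularity at $q$. The singular part of $\log L_\nu$ is thus
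$$\Omega_{\nu,0}=-\log(p-q_\nu)-\big(\text{principal part of }\mathfrak k'(0)\big).$$
A commutator with $\Omega_{\nu,0}$, computed by (2.1), involves the logarithm only through its derivatives. These are rational.

**Proposition 5.3.** *For all $\mu$ and all $\nu\ge2$, one has $\hbar\,\partial_{\nu,0}L_\mu=[\Omega_{\nu,0},L_\mu]$.*

*Proof.* Divide the first identity in (5.7) commutatively by $U^{\cdot n}\cdot(p-q)^n$ and differentiate at $n=0$. The terms with $j\ge1$ in (2.1) are $O(n^2)$, so $\mathfrak k'(0)=\mathfrak v'(0)+\mathfrak e'(0)$.

The symbol $\mathfrak v'(0)$ is regular at $q$. Since $E_n$ is monic of degree $n$, the symbol $\mathfrak e'(0)$ vanishes at infinity and has a pole only at $q$. Hence $\mathfrak e'(0)$ is the principal part of $\mathfrak k'(0)$, and
$$\frac{d}{dn}E_n\Big|_{n=0}=-\Omega_{\nu,0}.$$

Now divide the second identity in (5.7) commutatively by $(p-q)^n$. Since $T^n=\exp(-n\hbar\partial_{\nu,0})$, both sides are polynomial in $n$ at each order. They agree for all integers $n\ge0$, hence identically. Differentiating at $n=0$ gives the assertion. ∎

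**Definition 5.4.** The flows $\partial_{\nu,k}$ $(k\ge1)$ and $\partial_{\nu,0}$ $(\nu\ge2)$ form the *complete dispersive Whitham hierarchy*.

Modulo $\hbar$ it becomes $\partial_AL_\mu=\{\Omega_A,L_\mu\}$, with $\{f,g\}=f_pg_x-f_xg_p$ and $\Omega_{\nu,0}=-\log(p-q_\nu)$. This is Krichever's full genus-zero hierarchy.

**Example 5.5.** The first correction to the logarithmic generator is
$$\Omega_{\nu,0}=-\log(p-q_\nu)-\frac\hbar2\left(\frac{\partial_xq_\nu}{(p-q_\nu)^2}-\frac{\partial_x\log u_{\nu,0}}{p-q_\nu}\right)+O(\hbar^2).$$
The shifts act exactly by
$$T_\nu u_{1,1}=u_{1,1}+\hbar\,\partial_xq_\nu,\qquad T_\nu q_\mu=q_\mu+\hbar\,\partial_x\log(q_\mu-q_\nu)\quad(\mu\ne1,\nu).$$

## 6. Baker–Akhiezer functions and the equivalence theorem

From now on $\mathcal A=\mathbb C[[\mathbf t]]$, where $\mathbf t$ includes the times $t_{\nu,0}$ with $\nu\ge2$, and $x=t_{1,1}$. We write
$$\partial_{\nu,k}=\partial/\partial t_{\nu,k},\qquad T_\nu=e^{-\hbar\partial_{\nu,0}},\qquad t_{1,0}=-\sum_{\nu\ge2}t_{\nu,0}.$$
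Solutions of the Whitham equations have fields in $\mathcal O=\mathcal A[[\hbar]]$. By Theorem 5.1, they correspond bijectively to initial data (5.1) over $\mathbb C[[x]][[\hbar]]$.

A *quasi-classical vector* has components
$$w_\mu=e^{\sigma_\mu(z)/\hbar}e_\mu,\qquad e_\mu=z^{t_{\mu,0}/\hbar}e^{\xi(\mathbf t_\mu;z)/\hbar}. \tag{6.1}$$
Here $\sigma_1\in z^{-1}\mathcal O[[z^{-1}]]$, and $\sigma_\nu=\varphi_\nu+O(z^{-1})\in\mathcal O[[z^{-1}]]$ for $\nu\ge2$. Sections 3 and 4 apply to such vectors with
$$D_{\nu,k}=\hbar\partial_{\nu,k},\qquad\beta_\nu=\varphi_\nu/\hbar,\qquad\mathcal B=\mathcal O[\hbar^{-1}][e^{\pm\beta_2},\dots,e^{\pm\beta_N}].$$
The shifts act by
$$T_\nu w_\mu=z^{\delta_{\mu1}-\delta_{\mu\nu}}\exp\big(\hbar^{-1}(T_\nu-1)\sigma_\mu\big)\,w_\mu. \tag{6.2}$$

Put $p_\mu(z)=\hbar\partial_x\log w_\mu$. Then
$$p_1=z+O(z^{-1}),\qquad p_\nu=q_\nu+r_\nu z^{-1}+\cdots,\qquad q_\nu=\partial_x\varphi_\nu .$$
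We call $w$ *generic* if all $r_\nu$ and $q_\mu-q_\nu$ are invertible in $\mathcal O$. We call $w$ a *complete solution* if it solves the $N$-point KP-mKP hierarchy and
$$T_\nu w=(D_1-q_\nu)w\qquad(\nu\ge2). \tag{6.3}$$
Equation (6.3) says that $T_\nu$ acts on the dressing operators as the Bäcklund transformation of Proposition 4.1(ii).

Let $M_\mu=\mathcal A((z^{-1}))[[\hbar]]\,w_\mu$. Put $M_1^-=z^{-1}\mathcal O[[z^{-1}]]w_1$ and $M_\nu^-=\mathcal O[[z^{-1}]]w_\nu$ for $\nu\ge2$. Denote the direct sums by $M$ and $M^-$.

**Lemma 6.1.** *Let $w$ be generic.*

*(i) The action of differential operators on $M_\mu$ extends to $R_\mu$. It commutes with $z$ and is compatible with time derivatives and shifts.*

*(ii) The map $X\mapsto Xw_\mu$ is a bijection $R_\mu\to M_\mu$ taking $R_\mu^-$ onto $M_\mu^-$. In particular $M=Rw\oplus M^-$.*

*(iii) The equations $L_\mu w_\mu=zw_\mu$ give a bijection between generic tuples $(p_\mu(z))$ and tuples (5.1), with the same $q_\nu$.*

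*(iv) If $L_\mu(fw_\mu)=zfw_\mu$, then $\partial_xf=0$.*

*Proof.* For a polynomial symbol $X$, the Leibniz rule gives
$$X(fw_\mu)=w_\mu\sum_{j\ge0}\frac1{j!}\,(\partial_p^jX)\big|_{p=p_\mu(z)}\,Q_j(f), \tag{6.4}$$
where
$$Q_j(f)=(\hbar\partial_y)^j\Big[f(x+y)\exp\Big(\frac1\hbar\sum_{i\ge2}\frac{y^i}{i!}\,\partial_x^{i-1}p_\mu\Big)\Big]_{y=0}.$$
Here $Q_j(f)$ is divisible by $\hbar^{\lceil j/2\rceil}$. By genericity, substituting $p=\bar p_\mu(z)$ is an isomorphism from the Laurent series at the $\mu$-th point onto $\mathcal A((z^{-1}))$. So (6.4) makes sense for every $X\in R_\mu$.

At each order in $\hbar$, the module axiom and the compatibilities in (i) are universal polynomial identities in finitely many derivatives of the symbols at $p=\bar p_\mu$. They hold for polynomial symbols, whose jets are arbitrary. Hence they hold in general.

Formula (6.4) maps $R_\mu^-w_\mu$ into $M_\mu^-$, and modulo $\hbar$ it is the substitution just described. This proves (ii).

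By (ii), there are unique $L_1\in p+R_1^-$ and $K_\nu\in R_\nu^-$ with $L_1w_1=zw_1$ and $K_\nu w_\nu=z^{-1}w_\nu$. The symbol $\bar K_\nu$ has a simple zero, so $K_\nu=U_\nu(p-a)$ by Lemma 2.1(iii). From $(p_\nu-a)w_\nu=z^{-1}U_\nu^{-1}w_\nu$ we get $a=q_\nu$. Conversely, given (5.1), these eigenvalue equations determine $\bar p_\mu$ by inversion of series. They determine each higher order in $\hbar$ by division by $\partial_p\bar L_1$ or $\partial_p\bar K_\nu$, which is an invertible power series. This proves (iii).

Finally, (6.4) gives
$$L_\mu(fw_\mu)-fL_\mu w_\mu=\hbar\,w_\mu\big(\partial_pL_\mu|_{p=p_\mu}+\hbar\mathcal P\big)(\partial_xf),$$
where $\mathcal P$ is a series of differential operators in $x$. The operator in brackets is invertible, and (iv) follows. ∎

**Theorem 6.2.** *(i) For a quasi-classical vector $w$, the following are equivalent:*

*(a) $w$ solves the $N$-point KP-mKP hierarchy, and $\rho_2,\dots,\rho_N$ are invertible in $\mathcal O$;*

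*(b) $w$ is generic, and $\hbar\partial_Aw=\Omega_Aw$ for all $A=(\nu,k)$ with $k\ge1$.*

*The Lax operators of such a vector solve (5.2), and every solution of (5.2) arises in this way.*

*(ii) Every complete solution is generic, and its Lax operators solve the complete dispersive Whitham hierarchy. Every solution of the latter arises from a complete solution. This complete solution is unique up to adding series with constant coefficients to the $\sigma_\mu$, and integer combinations of the $2\pi\mathrm i\,t_{\lambda,0}$ to the $\varphi_\nu$.*

*Proof.* **Step 1: genericity.** Let $w$ solve the $N$-point KP-mKP hierarchy. Note that $H_{1\nu}=Y_\nu D_\nu-\rho_\nu$. The $z^0$ terms of $w_\nu^{-1}H_{1\nu}w_\nu$ and of $w_\mu^{-1}H_{1\nu}w_\mu$, for $\mu\ne1,\nu$, give
$$\rho_\nu=r_\nu+\hbar\,\partial_{\nu,1}q_\nu,\qquad \rho_\nu=(q_\mu-q_\nu)\,\partial_{\nu,1}\varphi_\mu+\hbar\,\partial_{\nu,1}q_\mu. \tag{6.5}$$
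So $\rho_\nu$ is invertible exactly when $r_\nu$ is, and then all $q_\mu-q_\nu$ are invertible. If (6.3) holds, its $\nu$-th component and (6.2) give $r_\nu=\exp(\hbar^{-1}(T_\nu-1)\varphi_\nu)$. Hence complete solutions are generic.

**Step 2: (a) is equivalent to (b).** The coefficients of $H_{\mu\nu}$ lie in $\mathcal O$. So do those of $B_{\nu,k}$, since they are found by triangular elimination from the series
$$w_\nu^{-1}D_\nu^jw_\nu=z^j+\cdots\in\mathcal O((z^{-1})).$$
Thus the vectors in (3.5) lie in $\bigoplus_\mu\mathcal O((z^{-1}))w_\mu$. This space is contained in both $\mathcal M$ and $M$, and on it membership in $\mathcal M_-$ and in $M^-$ mean the same.

Assume (a). Then $D_\nu w=Y_\nu^{-1}\rho_\nu w\in Rw$ for $\nu\ge2$. By the Leibniz rule, $Rw$ is stable under all $D_\nu$. Hence $\hbar\partial_{\nu,k}w=B_{\nu,k}w\in Rw$. On the other hand, (6.1) gives
$$\hbar\partial_Aw\equiv\Lambda_Aw\equiv\Omega_Aw\pmod{M^-}. \tag{6.6}$$
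Since $Rw\cap M^-=0$, we obtain (b).

Assume (b). Then $Rw$ is stable under all $D_{\nu,k}$. The vectors in (3.5) therefore lie in $Rw\cap M^-=0$. So $w$ is a solution, and (6.5) gives (a).

**Step 3: from $w$ to the Lax equations.** Differentiating $L_\mu w_\mu=zw_\mu$ gives $(\hbar\partial_AL_\mu-[\Omega_A,L_\mu])w_\mu=0$. Shifting it and using (6.3) gives $(T_\nu(L_\mu)Y_\nu-Y_\nu L_\mu)w_\mu=0$. By Lemma 6.1(ii), these are (5.2) and (5.3).

**Step 4: from the Lax equations to $w$.** Take a solution of the complete dispersive Whitham hierarchy. Find $p_\mu$ by Lemma 6.1(iii) and integrate in $x$. This gives a quasi-classical vector $\tilde w$ with the given Lax operators. Fix $\mu$, and consider on $M_\mu$ the operators
$$\nabla_A=\hbar\partial_A-\Omega_A\quad(k\ge1),\qquad\nabla_\nu=Y_\nu^{-1}T_\nu\quad(\nu\ge2).$$
They commute with $L_\mu$ by (5.2) and (5.3), and with one another by Lemma 5.2. By Lemma 6.1(iv),
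$$\nabla_A\tilde w_\mu=f_A\tilde w_\mu,\qquad\nabla_\nu\tilde w_\mu=h_\nu\tilde w_\mu,$$
with $f_A$ and $h_\nu$ independent of $x$.

By (6.6), $f_A$ is a series of the same form as $\sigma_\mu$. By (6.2), the series $h_\nu=T_\nu\tilde w_\mu/((p_\mu-q_\nu)\tilde w_\mu)$ equals $e^{\ell_\nu}$ for some $\ell_\nu$ of that form. The commutation relations become
$$\partial_Af_{A'}=\partial_{A'}f_A,\qquad\hbar\partial_A\ell_\nu=(T_\nu-1)f_A,\qquad(T_\lambda-1)\ell_\nu=(T_\nu-1)\ell_\lambda .$$
Write $T_\nu-1=\hbar\partial_{\nu,0}\Theta_\nu$. The operator $\Theta_\nu=-1+O(\hbar)$ is invertible and has constant coefficients. With $f_{\nu,0}=\Theta_\nu^{-1}\ell_\nu$, the relations say that the form $\sum f_{\nu,k}\,dt_{\nu,k}$, summed over all times, is closed. Write it as $dg$, and set $w_\mu=e^{-g/\hbar}\tilde w_\mu$. Then $\nabla_Aw_\mu=0$ and $\nabla_\nu w_\mu=w_\mu$. By Step 2, $w$ is a complete solution.

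If only (5.2) is given, the same argument applies with the operators $\nabla_A$ alone.

Finally, let $g$ be the difference of the series $\sigma_\mu$ for two complete solutions with the same Lax operators. Then $\partial_Ag=0$ for $k\ge1$, and $\exp(\hbar^{-1}(T_\nu-1)g)=1$. Hence $\partial_{\nu,0}g\in2\pi\mathrm i\mathbb Z$, which gives the stated uniqueness. ∎

## 7. Tau functions

With the convention $\partial_{1,0}=0$, put
$$\mathsf d_\nu(\zeta)=\partial_{\nu,0}+\sum_{k\ge1}\frac{\zeta^{-k}}k\,\partial_{\nu,k},\qquad G_\nu(\zeta)=e^{-\hbar\mathsf d_\nu(\zeta)} .$$
For a quasi-classical vector,
$$G_\nu(\zeta)^{\pm1}w_\mu(z)=\gamma_{\mu\nu}^{\pm1}\,J^\pm_{\mu\nu}(z,\zeta)\,w_\mu(z), \tag{7.1}$$
where
$$\gamma_{\mu\nu}=z^{\delta_{\mu1}-\delta_{\mu\nu}}(1-z/\zeta)^{\delta_{\mu\nu}},\qquad J^\pm_{\mu\nu}=\exp\big(\hbar^{-1}(G_\nu(\zeta)^{\pm1}-1)\sigma_\mu(z)\big).$$
All factors are expanded in $\zeta^{-1}$. Note that $J^\pm_{\mu\nu}\in\mathcal O[[z^{-1},\zeta^{-1}]]$ and $J^\pm_{1\nu}=1+O(z^{-1})$.

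The next lemma derives from our linear equations the differential Fay identities, which are obtained from the tau function in [17].

**Lemma 7.1.** *Let $w$ be a complete solution. Then $\mathcal W=\mathcal Dw$ is stable under all $T_\nu^{\pm1}$. With $c_1=-\zeta$ and $c_\nu=1$ for $\nu\ge2$,*
$$p_\mu(z)-p_\nu(\zeta)=c_\nu\,\gamma_{\mu\nu}\,J^+_{\mu\nu}(z,\zeta). \tag{7.2}$$

*Proof.* Stability under $T_\nu$ follows from (6.3). By (3.3) and (6.5),
$$D_\nu T_\nu w=D_\nu(D_1-q_\nu)w=r_\nu w .$$
Hence $T_\nu^{-1}w=T_\nu^{-1}(r_\nu)^{-1}D_\nu w\in\mathcal W$. It follows that $G_\nu(\zeta)^{\pm1}w\in\mathcal W[[\zeta^{-1}]]$.

By (7.1), every coefficient in $\zeta$ of $c_\nu G_\nu(\zeta)w-D_1w$ lies in $\mathcal M_0$. By (3.4), this vector equals $b(\zeta)w$ for a scalar series $b$. Setting $z=\zeta$ in the $\nu$-th component, where $\gamma_{\nu\nu}$ vanishes, gives $b=-p_\nu(\zeta)$. This is (7.2). ∎

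Put $\theta_\nu=\pi\mathrm i\sum_{2\le\mu<\nu}t_{\mu,0}$. For $F\in\mathcal O$ and $\tau=\exp(F/\hbar^2)$, consider the vectors with components
$$w_\nu=e^{\theta_\nu/\hbar}\,\frac{G_\nu(z)\tau}{\tau}\,e_\nu, \tag{7.3}$$
$$w_\nu^*=e^{-\theta_\nu/\hbar}\,\frac{G_\nu(z)^{-1}\tau}{\tau}\,e_\nu^{-1}. \tag{7.4}$$
Consider also the Hirota equation
$$\begin{aligned}
&\operatorname{Res}_z\,z^{n_1}e^{\xi(\mathbf t_1-\mathbf t_1';z)/\hbar}\,(G_1(z)\tau)(\mathbf t)\,(G_1(z)^{-1}\tau)(\mathbf t')\\
&\quad=\sum_{\nu=2}^N(-1)^{n_2+\dots+n_{\nu-1}}\operatorname{Res}_z\,z^{n_\nu-2}e^{\xi(\mathbf t_\nu-\mathbf t_\nu';z)/\hbar}\,(G_\nu(z)\tau)(\mathbf t)\,(G_\nu(z)^{-1}\tau)(\mathbf t').
\end{aligned} \tag{7.5}$$
Here $t_{\nu,0}-t'_{\nu,0}=\hbar n_\nu$, with arbitrary integers $n_\nu$ of sum zero. To read (7.5), divide by $\tau(\mathbf t)\tau(\mathbf t')$, put $t_{\nu,k}=t'_{\nu,k}+\hbar y_{\nu,k}$ for $k\ge1$, and expand in the $y_{\nu,k}$. Each coefficient is then an identity in $\mathcal O$.

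Up to the sign convention for $\tau$, equation (7.5) is the bilinear identity of the $N$-component KP hierarchy [6, 11] with times and charges divided by $\hbar$.

**Theorem 7.2.** *Let $w$ be a complete solution. After adding suitable integer combinations of the $2\pi\mathrm i\,t_{\lambda,0}$ to the $\varphi_\nu$, it has the form (7.3) for some $F\in\mathcal O$, and $\tau$ satisfies (7.5). Conversely, every $F\in\mathcal O$ satisfying (7.5) defines a complete solution by (7.3).*

*Proof.* **Existence of $F$.** For distinct $\mu,\nu\ge2$, the factor in (7.2) takes the following values:

| indices | $(1,1)$ | $(1,\nu)$ | $(\mu,1)$ | $(\nu,\nu)$ | $(\mu,\nu)$ |
|---|---|---|---|---|---|
| factor | $z-\zeta$ | $z$ | $-\zeta$ | $z^{-1}-\zeta^{-1}$ | $1$ |

The left side of (7.2) is antisymmetric under $(\mu,z)\leftrightarrow(\nu,\zeta)$. So $J^+_{\mu\nu}(z,\zeta)=\pm J^+_{\nu\mu}(\zeta,z)$, with the minus sign exactly when $\mu,\nu\ge2$ are distinct. Taking logarithms,
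$$(G_\nu(\zeta)-1)\sigma_\mu(z)-(G_\mu(z)-1)\sigma_\nu(\zeta)=\pi\mathrm i\hbar\,m_{\mu\nu},$$
with an antisymmetric integer matrix $m$. Setting $z=\zeta=\infty$ shows that $m_{1\nu}=0$. For $2\le\mu<\nu$ the entry $m_{\mu\nu}$ is odd, and the permitted change of $\varphi_\nu$ makes it equal to $1$. The series $\tilde\sigma_\nu=\sigma_\nu-\theta_\nu$ then satisfy the same relation with zero right side.

Write $G_\nu(z)-1=\hbar\,\mathsf d_\nu(z)\Theta_\nu(z)$, where $\Theta_\nu(z)=-1+O(\hbar)$ is invertible. For $\eta_\nu(z)=\Theta_\nu(z)^{-1}\tilde\sigma_\nu(z)$, the relation becomes
$$\mathsf d_\nu(\zeta)\eta_\mu(z)=\mathsf d_\mu(z)\eta_\nu(\zeta).$$
The series $\eta_1$ has no constant term. So this is the closedness condition for the system $\mathsf d_\nu(z)F=\eta_\nu(z)$. A solution $F\in\mathcal O$ satisfies $(G_\nu(z)-1)F=\hbar\tilde\sigma_\nu(z)$, which is (7.3).

**The Hirota equation.** Take $w^{(1)}$ from Theorem 4.2, and write
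$$w^{(1)}_1=f_1/w_1,\qquad w^{(1)}_\nu=-z^{-2}f_\nu/w_\nu\quad(\nu\ge2).$$
Here $f_\nu\in\mathcal B[[z^{-1}]]$ and $f_1=1+O(z^{-1})$. By Lemma 7.1, $\langle G_\nu(\zeta)^{-1}w,w^{(1)}\rangle=0$. Computing the residues with (7.1) gives
$$\zeta\big(f_1(\zeta)J^-_{11}(\zeta,\zeta)-1\big)=0,\qquad 1-f_\nu(\zeta)J^-_{\nu\nu}(\zeta,\zeta)=0\quad(\nu\ge2).$$
By (7.3), this means $f_\nu/w_\nu=w_\nu^*$ for every $\nu$. Thus
$$w^{(1)}=(w_1^*,\,-z^{-2}w_2^*,\,\dots,\,-z^{-2}w_N^*). \tag{7.6}$$
Equation (7.5) states exactly that all derivatives of all vectors $T_2^{-n_2}\cdots T_N^{-n_N}w$ are orthogonal to (7.6). This holds because they lie in $\mathcal W$.

**The converse.** Let $F$ satisfy (7.5), and define $w$ and $w^{(1)}$ by (7.3), (7.4) and (7.6). The leading coefficients of the $w_\nu^*$ are exponentials, hence invertible. By Theorem 4.2(b), $w$ solves the $N$-point KP-mKP hierarchy.

By (6.2), we can choose $b\in\mathcal O$ so that $f=T_\nu w-D_1w-bw$ lies in $\mathcal M_-$. By (7.5), all derivatives of $f$ are orthogonal to $w^{(1)}$. Statement $(*)$ in the proof of Theorem 4.2 gives $f=0$. The $z^0$ term of the $\nu$-th component then gives $b=-q_\nu$, which is (6.3). ∎

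**Corollary 7.3.** *Solutions of the complete dispersive Whitham hierarchy correspond bijectively to solutions $F\in\mathcal O$ of (7.5), taken modulo affine functions of the times and modulo the forms $\pi\mathrm i\sum_{\mu,\nu\ge2} m_{\mu\nu}t_{\mu,0}t_{\nu,0}$ with $m$ a symmetric integer matrix.*

*Proof.* Combine Theorems 6.2(ii) and 7.2. Since $\mathsf d_\nu(z)F=\Theta_\nu(z)^{-1}\tilde\sigma_\nu(z)$, the freedom in $\sigma_\nu$ corresponds exactly to the stated freedom in $F$. ∎

**Corollary 7.4.** *Let $k_1,\dots,k_N\ge1$ and $\delta=\sum_\nu\partial_{\nu,k_\nu}$. The operators $L_\nu^{k_\nu}$ are the expansions of a single rational operator in $R$ if and only if $\delta F$ is constant.*

*Proof.* Put $\Lambda=\sum_\nu\Lambda_{\nu,k_\nu}$ and $\Omega=\sum_\nu\Omega_{\nu,k_\nu}$. Then $\Lambda\in R$ if and only if $\Lambda=\Omega$. By Theorem 6.2, $(\Omega-\Lambda)w_\mu=\delta(\sigma_\mu)w_\mu$. By (7.3), $\hbar\,\delta\sigma_\mu=(G_\mu(z)-1)\delta F$. These series vanish for all $\mu$ exactly when $\delta F$ is constant. ∎

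Thus the $(k_1,\dots,k_N)$-reductions of (7.5), the type of reduction met in [4], are exactly the dispersive versions of Krichever's algebraic orbits, with poles of any order.

## 8. Concluding remarks

The equivalence of [9] extends to every number of marked points and to every flow of the genus-zero Whitham hierarchy. The logarithmic flows are the logarithms of Bäcklund transformations of the $N$-point KP-mKP hierarchy. Including them makes the genericity condition automatic and gives a single tau function. By Theorem 5.1 and Corollary 7.3, quasi-classical solutions of the $N$-component KP hierarchy are parametrized, up to the stated normalizations, by free Cauchy data (5.1) on one line.

Sections 3 and 4 need no small parameter. Sections 5–7 concern formal series in $\hbar$, and we make no claim about convergence. We have not treated the Hamiltonian structures for $N>2$. Higher genus, where Lemma 2.1(i) fails, needs a different approach.
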